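\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{assump}{Assumption}
\renewcommand{\theassump}{A\arabic{assump}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Was}{\mathcal W}
\newcommand{\U}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\lap}{\hat\gamma}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\be}{\bar\epsilon_3}
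\newcommand{\tX}{\tilde X}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Optimal corrections to the Laplace approximation in high dimensions: sharp rates at every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Laplace approximation (LA) to a posterior uses two derivatives of the log density at the mode, and its corrections use more. We determine the best accuracy that $k$ derivatives can give, in dimension $d$ with sample size $n$. Under standard derivative bounds and a growth condition, the image of the LA under an explicit polynomial map of degree $k-1$ has total variation error at most $\sqrt{d+k}\,(C(d+k)/n)^{(k-1)/2}$, up to an exponentially small term. The constant $C$ does not depend on $k$, and we prove a lower bound of the same form. This improves the best known rate by a factor $\sqrt d$ at each order. For uniformly analytic potentials it reaches dimensions proportional to $n$. For $k=3$ the rate is $d^{3/2}/n$, whereas Katsevich's skew-corrected LA has rate $d^2/n$, which we show is attained. The error bound for the skew-corrected mean improves from $d^3/n^{3/2}$ to the optimal $d^2/n^{3/2}$. Finally, for each fixed $k$ we prove the rate $\sqrt d\,(d/n)^{(k-1)/2}$ for logistic regression with Gaussian design.
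\end{abstract}

\section{Introduction}

Nearly everything a Bayesian analysis reports is an integral against a posterior $\pi\propto e^{-V}$ on $\Theta\subseteq\R^d$. Here $V=nv$, and $n$ is the sample size. Such integrals are costly when $d$ is large, so $\pi$ is often replaced by its Laplace approximation (LA)
\[
\lap=\mathcal N(\hat x,H_V^{-1}),\qquad \hat x=\arg\min V,\qquad H_V=\nabla^2V(\hat x).
\]
If the derivatives of $v$ have bounded operator norms, the total variation (TV) error of the LA is at most of order $d/\sqrt n$~\cite{KGB,KBvM}. Katsevich~\cite{K} showed that this rate is attained, and introduced the skew-corrected LA, which is the signed measure
\[
\lap_S=(1+S)\lap,\qquad S(x)=-\tfrac16\la\nabla^3V(\hat x),(x-\hat x)^{\otimes3}\ra .
\]
The main theorem of~\cite{K} bounds $|\int g\,d\pi-\int g\,d\lap_S|$ by a multiple of $d^2/n$ for standardized observables $g$. For odd $g$, and so for the mean, the bound is $d^3/n^{3/2}$. Like the LA itself, these results need $d^2\ll n$.

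Two recent works go past this range. Katsevich and Katsevich~\cite{KK} use $2L+1$ derivatives at the mode to build a polynomial image of a Gaussian with TV error $C_Ld^{L+1}/n^L$, for each fixed $L$. Peiretti and Kasprzak~\cite{PK} obtain the rate $d^{3/2}/n$, up to logarithms, for a ``skew-cosh'' approximation, whose density at each point requires evaluations of $V$ itself.

This leaves three questions. What is the best accuracy that $k$ derivatives at the mode can give? Can a correction be accurate when $d$ is proportional to $n$? And do the answers hold for regression models, in which the operator norms of high derivatives grow with $d$? We answer the first two, and we answer the third for logistic regression at every fixed order.

\subsection{Main contributions: optimal corrections}

For each $k\ge2$ we construct a polynomial map $T_k$ of degree at most $k-1$ from the first $k$ derivatives of $V$ at $\hat x$. Our approximation $\lap_k$ is the law of $\hat x+H_V^{-1/2}T_k(Z)$, where $Z\sim\mathcal N(0,I_d)$. It is a probability measure, it can be sampled exactly, and its moments have closed forms. For this summary, suppose that $v$ is convex and that its standardized $j$th derivative has operator norm at most $(j-1)!M^{j-2}$ near $\hat x$, for $3\le j\le k+1$.

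\paragraph*{1. Error bounds for $\lap_k$.} There are absolute constants $c,C$ such that, whenever $d+k\le cn/M^2$,
\begin{equation}\label{eq:intro}
\TV(\pi,\lap_k)\le\sqrt{d+k}\,\Big(CM\sqrt{\tfrac{d+k}{n}}\Big)^{k-1}.
\end{equation}
Theorem~\ref{thm:main} also covers the Wasserstein distance, unbounded observables and nonconvex $v$. For $k=2L+1$ the rate is $d^{L+1/2}/n^L$, which is smaller than that of~\cite{KK} by a factor $\sqrt d$.

\paragraph*{2. Matching lower bounds.} Up to the value of $C$, no approximation built from $k$ derivatives at the mode can improve on~\eqref{eq:intro} when its right side is below one. This holds simultaneously in $d,n,k$ and $M$ (Theorem~\ref{thm:jet}). For fixed $k$ and $d\gg\log n$, no polynomial image of a Gaussian of degree $k-1$ does better either, even if it is chosen with full knowledge of $\pi$ (Theorem~\ref{thm:poly}).

\paragraph*{3. The range of dimensions.} For fixed $k$ and $M$, the exact threshold for accuracy is therefore $d\ll n^{1-1/k}$. Since $C$ does not depend on $k$, the order may also grow. For uniformly analytic $v$, an order $k\asymp\log n$ makes the error tend to zero in the whole range $d\le cn/M^2$.

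\subsection{Further contributions: the error of the skew-corrected LA}

We also sharpen the main theorem of~\cite{K} for $\lap_S$ itself. Let $\be=\|S\|_{L^2(\lap)}$, which is computable and is at most of order $d/\sqrt n$. We bound the error of $\lap_S$ by a multiple of $\be^2+d^{3/2}/n$, and show that the term $\be^2$ is really present (Theorem~\ref{thm:S}). The mean of $\lap_S$ is more accurate than was known. Its error is of order $d^2/n^{3/2}$, a factor $d$ below the bound of~\cite{K} (Corollary~\ref{cor:three}).

\subsection{Application to logistic regression}

In logistic regression with Gaussian design, the available bound on the operator norm of $\nabla^jv$ is $1+d^{j/2}/n$. Any result stated through these norms then loses powers of $d$. We analyze $T_k$ directly in this model and prove the rate $\sqrt d\,(d/n)^{(k-1)/2}$ for every fixed $k$ (Theorem~\ref{thm:log}). There are no logarithmic factors, and the prior may be flat or any centered Gaussian.

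\subsection{Other related work}

The use of log-Sobolev inequalities to bound the LA error comes from~\cite{KGB}. The work~\cite{PK} applies such inequalities to skewed approximations, and a fourth-derivative term of order $d^{3/2}/n$ already appears in its bounds. Skew-symmetric corrections were developed in~\cite{DPS}. See~\cite{KExp} for the Laplace expansion when $d^2\ll n$, and~\cite{KS} for bounds in terms of an effective dimension.

The formal construction of $T_k$ is classical. In one dimension it is an expansion of Cornish--Fisher type~\cite{CF}. In fixed dimension, polynomial perturbations of the identity were used by Davie to construct couplings; see~\cite{Flint}. Polynomial maps were proposed for Bayesian computation in~\cite{EM}, and~\cite{KK} used a different family of them to pass the barrier $d^2\ll n$. Our contribution is the estimate on $T_k$, uniform in $d$ and $k$. It solves a Monge--Amp\`ere equation in an algebra of power series, as Guionnet and Shlyakhtenko~\cite{GS} do in free probability. It also uses the principle, due to Stein, that holomorphic functions on a ball are smoother in complex tangential directions~\cite[Chapter 6]{Rudin}. For logistic regression we use the leave-one-out method, which was applied to the maximum likelihood estimator in~\cite{SC} and to posterior marginals in~\cite{SS}.

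\paragraph*{Organization.} Section~\ref{sec:main} states the assumptions and main results, and Section~\ref{sec:discuss} discusses them. Section~\ref{sec:log} treats logistic regression. Section~\ref{sec:proof} proves the main theorem. The other proofs are in the appendices.

\paragraph*{Notation.} The letters $c,C$ denote positive absolute constants, $c_k,C_k$ may depend on $k$, and $a\les b$ means $a\le Cb$. We write $|x|$ for the Euclidean norm, $B_R$ for the closed ball of radius $R$ about $0$, and $\|x\|_H=|H^{1/2}x|$. For a symmetric tensor $A$ of order $j\ge2$, let $\|A\|_H=\sup_{\|u\|_H=1}|\la A,u^{\otimes j}\ra|$, and omit $H$ when $H=I$. By Banach's theorem this is also the norm of $A$ as a multilinear form. If $j=3$ and $K$ is a matrix, $\la A,K\ra$ is the vector with entries $\sum_{a,b}A_{iab}K_{ab}$. For a vector field $u$, $\nabla u$ is the Jacobian and $\la\nabla^2u,K\ra=\sum_{a,b}K_{ab}\partial_a\partial_bu$.

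We write $\gamma=\mathcal N(0,I_d)$, $\mu_B$ for $\mu$ conditioned on $B$, and $\TV(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$. The Wasserstein distances $\Was_p$ use the norm $\|\cdot\|_{H_V}$, which becomes the Euclidean norm in standardized coordinates.

\section{Main Results}\label{sec:main}

\subsection{Setting and assumptions on the potential}

Let $\Theta\subseteq\R^d$ be open and $\pi\propto e^{-nv}$ on $\Theta$. Fix an integer $k\ge2$, a radius $s\ge13$ and a number $M>0$. With $H_v=\nabla^2v(\hat x)$, define
\[
\U(s)=\{x:\|x-\hat x\|_{H_v}\le s\sqrt{d/n}\},\qquad c_j(s)=\sup_{x\in\U(s)}\|\nabla^jv(x)\|_{H_v}.
\]

\begin{assump}[Regularity]\label{A1}
The function $v$ has a global minimizer $\hat x$ with $H_v\succ0$. It is $C^{k+1}$ on a neighborhood of $\U(s)\subset\Theta$, and
\[
c_j(0)\le(j-1)!\,M^{j-2}\quad(3\le j\le k),\qquad c_{k+1}(s)\le k!\,M^{k-1}.
\]
\end{assump}

\begin{assump}[Growth]\label{A2}
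For some $0<c_0\le s/8$ with $c_0s\ge8\log(2e/c_0)$,
\[
v(x)-v(\hat x)\ge c_0\sqrt{d/n}\,\|x-\hat x\|_{H_v}\qquad\text{for all }x\in\Theta\setminus\U(s).
\]
\end{assump}

\begin{assump}[Range]\label{A3}
We have $k\le s^2d$ and $Ms\sqrt{d/n}\le10^{-4}$.
\end{assump}

The derivative bounds in~\ref{A1} only define $M$, which may depend on $d$ and $n$. Assumption~\ref{A2} holds under the growth condition of~\cite{K}, for every radius $s$ allowed there. If $v$ is convex, then~\ref{A1} and~\ref{A3} imply~\ref{A2} with $c_0=s/8$; see~\eqref{eq:hess}. We have not tried to optimize numerical constants.

\subsection{Key quantities}

Let $W(x)=V(\hat x+H_V^{-1/2}x)-V(\hat x)$ and $p_j(x)=\la\nabla^jW(0),x^{\otimes j}\ra/j!$. We look for a map $x\mapsto x+u(x)$ that nearly pushes $\gamma$ forward to the density proportional to $e^{-W}$. With a formal parameter $t$ and polynomials $\phi_j$, put
\begin{equation}\label{eq:Psi}
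\begin{gathered}
\widetilde W_t(x)=\tfrac12|x|^2+\sum_{j=1}^{k-2}t^jp_{j+2}(x),\qquad u=\sum_{j=1}^{k-2}t^ju_j,\qquad u_j=\nabla\phi_j,\\
\Psi_t(x)=\widetilde W_t(x+u)-\log\det(I+\nabla u)-\tfrac12|x|^2 .
\end{gathered}
\end{equation}
The coefficient of $t^j$ in $\Psi_t$ is $x\cdot\nabla\phi_j-\Delta\phi_j+q_j$, where the polynomial $q_j$ depends only on $p_3,\dots,p_{j+2}$ and $\phi_1,\dots,\phi_{j-1}$. The operator $x\cdot\nabla-\Delta$ multiplies Hermite polynomials of degree $m$ by $m$. So there is a polynomial $\phi_j$, unique up to a constant, that makes this coefficient constant in $x$. By induction, $\phi_j$ has degree at most $j+2$ and has the parity of $j$.

\begin{defn}[Corrected LA of order $k$]
With these $\phi_j$, let $T_k(x)=x+\sum_{j=1}^{k-2}u_j(x)$. Let $\lap_k$ be the law of $\hat x+H_V^{-1/2}T_k(Z)$ for $Z\sim\gamma$, and let $\lap_k^s$ be its law given $|Z|\le\frac23s\sqrt d$.
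\end{defn}

Thus $\lap_2=\lap$. Since $q_1=p_3$, the first correction is
\begin{equation}\label{eq:T3}
T_3(x)=x-\tfrac16\la\nabla^3W(0),\,xx^\top+2I\ra .
\end{equation}
We use $\lap_k^s$ only for exponentially growing observables, which need not be integrable under $\lap_k$. Our bounds are stated in terms of
\[
\eta_k=\sqrt{d+k}\,\Big(1440\,M\sqrt{\tfrac{d+k}{n}}\Big)^{k-1},\qquad\tau=e^{-c_0sd/8}.
\]

\subsection{Main results: error bounds}

\begin{theorem}[Error of $\lap_k$]\label{thm:main}
Under Assumptions~\ref{A1}--\ref{A3},
\begin{equation}\label{eq:main1}
\TV(\pi,\lap_k)\le\eta_k+C\tau,\qquad\Was_1(\pi,\lap_k)\le3\eta_k+C\tau .
\end{equation}
Suppose also that $\eta_k\le1/4$ and that $|g(x)-\int g\,d\lap_k^s|\le a_g\exp(c_0\sqrt d\,\|x-\hat x\|_{H_V}/2)$ for all $x$. Then
\begin{equation}\label{eq:main2}
\Big|\int g\,d\pi-\int g\,d\lap_k^s\Big|\le3\eta_k\,\Var_{\lap_k^s}(g)^{1/2}+Ca_g\tau .
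\end{equation}
\end{theorem}

Let $\bar x$ be the mean of $\pi$, and let $\hat x_S=\hat x-\frac12H_V^{-1}\la\nabla^3V(\hat x),H_V^{-1}\ra$ be the corrected mean of~\cite{K}.

\begin{corollary}[Corrections using three derivatives]\label{cor:three}
If Assumptions~\ref{A1}--\ref{A3} hold with $k=3$, then
\[
\TV(\pi,\lap_3)\les\big(c_3(0)^2+c_4(s)\big)\frac{d^{3/2}}n+\tau .
\]
If they hold with $k=4$, then
\[
\|\bar x-\hat x_S\|_{H_V}\les\big(c_3(0)^3+c_4(0)^{3/2}+c_5(s)\big)\frac{d^2}{n^{3/2}}+\tau .
\]
\end{corollary}

Let $\mathcal V_k(M)$ be the class of convex $v$, on convex domains, that satisfy~\ref{A1} with $s=10^{-4}\sqrt{n/d}/M$. For this radius, $\U(s)$ is the ellipsoid $\|x-\hat x\|_{H_v}\le10^{-4}/M$.

\begin{corollary}[Dimension proportional to $n$]\label{cor:prop}
If $v\in\mathcal V_k(M)$ and $d+k\le cn/M^2$, then
\[
\TV(\pi,\lap_k)+\Was_1(\pi,\lap_k)\les\eta_k\le\sqrt{d+k}\;e^{1-k}.
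\]
\end{corollary}

Call $v$ uniformly analytic if it lies in $\mathcal V_k(M)$ for all $k$, with a single $M$. For such $v$ and $d\le cn/M^2$, accuracy $\varepsilon$ is reached at an order $k\asymp\log(2d/\varepsilon)$. This holds down to values of $\varepsilon$ that are exponentially small in $n/M^2$.

We now turn to $\lap_S$. Put
\[
\be=\|p_3\|_{L^2(\gamma)},\qquad\delta_4=c_4(s)\frac{d^{3/2}}n,\qquad\delta_5=c_5(s)\frac{d^2}{n^{3/2}} .
\]

\begin{theorem}[Error of $\lap_S$]\label{thm:S}
Suppose Assumptions~\ref{A1}--\ref{A3} hold with $k=3$, and $\be+\delta_4\le c$. Let $g$ have mean $0$ and variance $1$ under $\lap$, with $|g(x)|\le a_g\exp(c_0\sqrt d\,\|x-\hat x\|_{H_V}/2)$. Then
\begin{equation}\label{eq:S1}
\Big|\int g\,d\pi-\int g\,d\lap_S\Big|\les\be^2+\delta_4+(a_g\vee1)\tau .
\end{equation}
If $g$ is odd about $\hat x$ and $v$ is $C^5$ near $\U(s)$, then $\be^2+\delta_4$ can be replaced by $\be^3+\be\delta_4+\delta_5$. Moreover,
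\begin{equation}\label{eq:S2}
c\,\be^2-C(\delta_4+\tau)\le\TV(\pi,\lap_S)\le C(\be^2+\delta_4+\tau).
\end{equation}
\end{theorem}

\begin{remark}[Comparison with~\cite{K}]
Let $y=(c_3(0)^2+c_4(s))d^2/n$. The main term in the bound of~\cite{K} is $ye^{ys^4}$, and it is shown there that $\be\le c_3(0)d/\sqrt n$. Hence $\be^2+\delta_4\le y$. Also $(ys^2)^2\le ye^{ys^4}$, so the hypotheses of Theorem~\ref{thm:S} hold whenever the theorem of~\cite{K} applies and its bound is below a small absolute constant.

For $v(x)=\frac12|x|^2+x_1|x|^2$ on a small ball, we have $\delta_4=0$ and $\be\ge\E[Z_1p_3(Z)]=(d+2)/\sqrt n$. Then~\eqref{eq:S2} gives $\TV(\pi,\lap_S)\asymp d^2/n$ for $d^2\le cn$. So the rate $d^{3/2}/n$ cannot be obtained without changing the approximation.
\end{remark}

\subsection{Lower bounds}

\begin{theorem}[Methods using $k$ derivatives]\label{thm:jet}
Let $d,n,k,M,s$ satisfy~\ref{A3}. There are convex functions $v_\pm$ satisfying~\ref{A1} and~\ref{A2}, with the same domain, the same minimizer and the same derivatives there through order $k$, whose posteriors $\pi_\pm$ and means $\bar x_\pm$ satisfy
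\[
\|\bar x_+-\bar x_-\|_{H_V}\ge\TV(\pi_+,\pi_-)\ge\frac12\min\Big\{1,\ \sqrt{d+k}\,\Big(cM\sqrt{\tfrac{d+k}n}\Big)^{k-1}\Big\}.
\]
\end{theorem}

A method that sees only these derivatives returns the same answer for $v_+$ and $v_-$, so its error on one of them is at least half of this bound. Together with Corollary~\ref{cor:prop}, this determines the minimax TV error over $\mathcal V_k(M)$, up to the absolute constant in front of $M$. It also shows that both rates in Corollary~\ref{cor:three} are optimal when they are below one, and that $\delta_4$ cannot be dropped from~\eqref{eq:S2}.

The next result allows the approximation to depend on all of $\pi$.

\begin{theorem}[All maps of degree $k-1$]\label{thm:poly}
Let $M=1$, let $d,n,k,s$ satisfy~\ref{A3}, and let $d\ge C_k\log n$. There is a convex $v$ satisfying~\ref{A1} and~\ref{A2} such that, for every polynomial map $F:\R^d\to\R^d$ of degree at most $k-1$,
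\[
\TV(\pi,F_\#\gamma)\ge c_k\min\big\{1,\ \sqrt d\,(d/n)^{(k-1)/2}\big\}.
\]
\end{theorem}

\section{Discussion}\label{sec:discuss}

\subsection{Comparison with prior rates}

The table lists TV rates for bounded model-dependent factors, omitting exponentially small terms.
\begin{center}
\begin{tabular}{llll}
Approximation & Information used & Error & Range\\\hline
$\lap_S$~\cite{K} & 3 derivatives & $d^2/n$ & $d\ll n^{1/2}$\\
Skew-cosh~\cite{PK} & values of $V$ & $d^{3/2}/n$, up to logs & $d\ll n^{2/3}$, up to logs\\
Pushforward~\cite{KK} & $2L+1$ derivatives & $d^{L+1}/n^L$ & $d\ll n^{L/(L+1)}$\\\hline
$\lap_3$ & 3 derivatives & $d^{3/2}/n$ & $d\ll n^{2/3}$\\
$\lap_{2L+1}$ & $2L+1$ derivatives & $d^{L+1/2}/n^L$ & $d\ll n^{2L/(2L+1)}$\\
$\lap_k$, analytic $v$ & $k\asymp\log n$ derivatives & any power of $1/n$ & $d\le cn$
\end{tabular}
\end{center}
The range that~\cite{KK} reaches with $2L+1$ derivatives is reached here with $L+1$. The hypotheses of~\cite{KK} are somewhat weaker than ours. They bound the size of the Taylor remainder instead of the next derivative, and they allow slower growth at infinity.

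For $k=2$, Theorem~\ref{thm:poly} concerns all Gaussians. The lower bounds of~\cite{K} show that the LA needs $d^2\ll n$. We see that in the worst case no other choice of mean and covariance removes this condition. This includes Gaussian variational inference~\cite{KR}.

\subsection{Intuition and limitations}

The first neglected Taylor term has size $d\,(d/n)^{(k-1)/2}$ on the bulk of $\gamma$. Its mean only affects the normalizing constant, and its fluctuations are smaller by a factor $\sqrt d$. This explains the rate for fixed $k$. Uniformity in $k$ is harder. The operator $x\cdot\nabla$ gains one power of the degree of a polynomial, while a naive bound on the second derivatives in the Monge--Amp\`ere equation loses two. Lemma~\ref{lem:trace} shows that a \emph{trace} of second derivatives loses only one power, as long as the degree is at most of order $d$.

The map $T_k$ can have about $d^k$ coefficients, so for growing $k$ we do not obtain a polynomial-time algorithm. Our lower bounds concern the worst case over a class, and particular models may allow better rates.

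\section{Application to the logistic regression posterior}\label{sec:log}

Let $\varphi(z)=\log(1+e^z)$. We observe i.i.d.\ pairs with $X_i\sim\mathcal N(0,\Sigma)$, $\Sigma\succ0$, and $Y_i\mid X_i\sim\mathrm{Bernoulli}(\varphi'(X_i^\top\beta))$. The potential is
\[
v(b)=\frac1n\sum_{i=1}^n\big(\varphi(X_i^\top b)-Y_iX_i^\top b\big)+\frac12b^\top\Lambda b,
\]
where $\Lambda\succeq0$ is any deterministic matrix. The flat prior is the case $\Lambda=0$.

\begin{theorem}\label{thm:log}
Fix $k\ge2$, $p\ge1$ and $K,\delta>0$. Suppose $\|\beta\|_\Sigma\le K$ and $d\le n^{1-\delta}$. There is an event $\cE$ of probability at least $1-C'e^{-c'n}$ on which $v$ has a unique nondegenerate minimizer, and
\[
\E\Big[\big(\TV(\pi,\lap_k)+\Was_1(\pi,\lap_k)\big)^p\,\mathbf 1_\cE\Big]^{1/p}\le C'\sqrt d\,\Big(\frac dn\Big)^{(k-1)/2}.
\]
The constants $c',C'>0$ depend only on $k,p,K,\delta$.
\end{theorem}

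For the TV distance, the choice $\delta=1/k$ covers every $d$ for which the rate is below one. The case $k=3$ gives TV error $d^{3/2}/n$. The case $k=4$ gives error $d^2/n^{3/2}$ for the corrected mean $\hat x_S$. The corresponding rates in~\cite{K} are $d^2/n$ and $d^3/n^{3/2}$, and they require $d^2/n$ and $\|\Lambda\|_\Sigma$ to be small. Here the constants depend on $k$, so we do not reach $d\asymp n$ in this model.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first bound the tails. We then bound the gradient of the log density ratio between the pullback of the posterior under $T_k$ and the Gaussian. Functional inequalities turn this into bounds on distances.

\subsection{Standardized coordinates and tails}

Let $\rho\propto e^{-W}$ be the image of $\pi$ under $x\mapsto H_V^{1/2}(x-\hat x)$. Put $\lambda=M/\sqrt n$ and $U=B_{s\sqrt d}$. The assumptions say that $W(x)\ge c_0\sqrt d\,|x|$ outside $U$, and that
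\begin{equation}\label{eq:W}
\|\nabla^jW(0)\|\le(j-1)!\,\lambda^{j-2}\ \ (3\le j\le k),\qquad\sup_U\|\nabla^{k+1}W\|\le k!\,\lambda^{k-1},\qquad\lambda s\sqrt d\le10^{-4}.
\end{equation}
By Taylor's theorem,
\begin{equation}\label{eq:hess}
\|\nabla^2W(x)-I\|\le\sum_{j=3}^{k+1}(j-1)(\lambda|x|)^{j-2}\le10^{-3}\qquad(x\in U).
\end{equation}
In particular $\frac38|x|^2\le W(x)\le|x|^2$ on $U$.

We use the following standard consequences of the Bakry--\'Emery criterion and the Pinsker and Talagrand inequalities~\cite{BGL}. Let $\mu\propto e^{-\Phi}$ on a ball, with $\nabla^2\Phi\succeq\kappa I$. For a probability measure $\nu=h\mu$, put $\mathcal I(\nu|\mu)=\int|\nabla\log h|^2d\nu=4\int|\nabla\sqrt h|^2d\mu$. Then
\begin{equation}\label{eq:FI}
\Var_\mu(f)\le\frac1\kappa\int|\nabla f|^2d\mu,\qquad\TV(\nu,\mu)^2\le\frac{\mathcal I(\nu|\mu)}{4\kappa},\qquad\Was_2(\nu,\mu)^2\le\frac{\mathcal I(\nu|\mu)}{\kappa^2}.
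\end{equation}
We also use the Gaussian tail bound $\gamma(|x|>a\sqrt d)\le e^{-(a-1)^2d/2}$ for $a\ge1$, and the fact that $\tau\ge e^{-s^2d/64}$.

\begin{lemma}\label{lem:tail}
Let $\omega(x)=e^{c_0\sqrt d|x|/2}$ and $G=\{|x|\ge s\sqrt d/2\}$. Then $\int_G\omega\,d\rho\les\tau$, and $|x|\le\omega(x)$ on $G$.
\end{lemma}

\begin{proof}
The normalizing constant satisfies $\int e^{-W}\ge\int_Ue^{-|x|^2}dx\ge\frac12\pi^{d/2}$. On $G\cap U$ we have $\omega\le e^{c_0|x|^2/s}\le e^{|x|^2/8}$, so $\omega e^{-W}\le e^{-s^2d/32}e^{-|x|^2/8}$. This region contributes at most $2\cdot8^{d/2}e^{-s^2d/32}\le2\tau$, since $s\ge13$.

Outside $U$ we have $\omega e^{-W}\le\tau^2e^{-c_0\sqrt d|x|/4}$, and
\[
\int_{\R^d}e^{-c_0\sqrt d|x|/4}dx=d!\,\mathrm{vol}(B_1)\Big(\frac4{c_0\sqrt d}\Big)^d\le e\sqrt d\,\Big(\frac{2\pi}e\Big)^{d/2}\Big(\frac4{c_0}\Big)^d .
\]
Since $\tau\le(c_0/2e)^d$, this region contributes at most $2e\sqrt d\,(2/e)^{3d/2}\tau\les\tau$.

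For the last claim, multiply the inequalities $\omega^{1/2}\ge c_0|x|/4$ and $\omega^{1/2}\ge e^{c_0s/8}\ge2e/c_0$, which hold on $G$.
\end{proof}

\subsection{A trace inequality for polynomials}

For a homogeneous polynomial $P$ with vector or matrix values, let $\|P\|_*$ be the supremum of its Euclidean or operator norm over the \emph{complex} unit ball of $\mathbb C^d$.

\begin{lemma}\label{lem:trace}
Let $P:\mathbb C^d\to\mathbb C^d$ be a homogeneous polynomial of degree $m\ge1$. For every unit vector $z\in\mathbb C^d$ and every $K\in\mathbb C^{d\times d}$,
\[
\|\nabla P(z)\|\le3m\|P\|_*,\qquad|\la\nabla^2P(z),K\ra|\le18\,m(d+m)\,\|K\|\,\|P\|_* .
\]
\end{lemma}

\begin{proof}
Let $\xi$ be a unit vector. Cauchy's estimate for $\zeta\mapsto P(z+\zeta\xi)$ on the circle $|\zeta|=1/m$ gives $|\partial_\xi P(z)|\le em\|P\|_*$, which is the first bound.

Next let $a=|\bar\xi^\top z|$ and use the circle $|\zeta|=(m+m^2a^2)^{-1/2}$. On it, $|z+\zeta\xi|^2\le1+2a|\zeta|+|\zeta|^2\le1+3/m$. Hence
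\[
|\partial_\xi^2P(z)|\le2e^{3/2}(m+m^2a^2)\|P\|_*\le9(m+m^2a^2)\|P\|_* .
\]
If $K$ is real and symmetric, sum this over an orthonormal eigenbasis of $K$. The values of $a^2$ add up to $1$, so we get the second bound with $9$ in place of $18$. A general $K$ may be replaced by its symmetric part. The real and imaginary parts of that matrix are real symmetric and have norm at most $\|K\|$.
\end{proof}

\subsection{Bounds on the correction map}

Write $T=T_k$ and $J=\nabla u$, which is symmetric. Differentiating~\eqref{eq:Psi} gives
\begin{equation}\label{eq:grad}
\begin{gathered}
\nabla\Psi_t=\cL u+Q(u),\qquad\cL u=u+Jx-\Delta u,\\
Q(u)=Ju+(I+J)\sum_{j=1}^{k-2}t^j(\nabla p_{j+2})(x+u)-\big\la\nabla^2u,\,(I+J)^{-1}-I\big\ra .
\end{gathered}
\end{equation}
The coefficient of $t^j$ in $Q(u)$ involves only $u_1,\dots,u_{j-1}$. By construction it equals $-\cL u_j$ for $1\le j\le k-2$.

\begin{prop}\label{prop:map}
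Let $r\ge r_0:=12\sqrt{d+k}$ and $\theta=1/(120\lambda r)$. For $x\in B_r$ we have $|u_j(x)|\le r\theta^{-j}/12$. If $\theta\ge1$, then also
\[
|T(x)-x|\le\frac r{12\theta},\qquad\|\nabla T(x)-I\|\le\frac14,\qquad|\nabla\Psi_1(x)|\le\frac7{96}\,r\,\theta^{1-k}.
\]
\end{prop}

\begin{proof}
Consider formal series $F=\sum_{j,m}t^jF_{j,m}(x)$, where $F_{j,m}$ is homogeneous of degree $m$. Define
\[
\tn F=\sum_{j,m}\theta^jr^m\|F_{j,m}\|_*,\qquad[F]=\sum_{j,m}(m+1)\,\theta^jr^{m-1}\|F_{j,m}\|_* .
\]
The norm $\tn\cdot$ is submultiplicative for matrix products and matrix-vector products. Let $F$ be vector valued, of degree at most $k$ in $x$, and let $K$ be a matrix-valued series. Since $18(d+k)\le r^2/8$, Lemma~\ref{lem:trace} gives
\begin{equation}\label{eq:alg}
\tn F\le r[F],\qquad\tn{\nabla F}\le3[F],\qquad\tn{\la\nabla^2F,K\ra}\le\frac r8[F]\,\tn K .
\end{equation}
By Euler's identity, $\tn{F+(\nabla F)x}=r[F]$. Taking $K=I$ in~\eqref{eq:alg}, we obtain
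\begin{equation}\label{eq:coercive}
\tn{\cL F}\ge\tfrac78\,r[F].
\end{equation}

By~\eqref{eq:W}, $\nabla p_{j+2}$ is the diagonal of a real $(j+1)$-linear map of norm at most $\lambda^j$. Its complexification has norm at most $2^{(j+1)/2}\lambda^j$, because $|\mathrm{Re}\,z|+|\mathrm{Im}\,z|\le\sqrt2|z|$. Now suppose $[F]\le1/12$. Then $\sqrt2\,\tn{x+F}\le2r$, $\tn{\nabla F}\le1/4$ and $\tn{(I+\nabla F)^{-1}-I}\le1/3$. Therefore
\begin{equation}\label{eq:Qbd}
\tn{Q(F)}\le\frac r{48}+\frac54\sum_{j\ge1}(\theta\lambda)^j(2r)^{j+1}+\frac r{288}=r\Big(\frac1{48}+\frac5{118}+\frac1{288}\Big)\le\frac7{96}r .
\end{equation}

Let $u^{(l)}=\sum_{j\le l}t^ju_j$, so that $u^{(0)}=0$. For $1\le l\le k-2$, the series $-\cL u^{(l)}$ is the truncation of $Q(u^{(l-1)})$ at order $t^l$. By~\eqref{eq:coercive} and~\eqref{eq:Qbd}, the bound $[u^{(l-1)}]\le1/12$ implies $[u^{(l)}]\le\frac87\cdot\frac7{96}=\frac1{12}$. Hence $[u]\le1/12$ and $\tn{Q(u)}\le7r/96$.

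The bounds on $u_j$, $T$ and $\nabla T$ now follow from~\eqref{eq:alg}. If $\theta\ge1$, all the series converge absolutely at $t=1$ for $x\in B_r$. Finally, $\nabla\Psi_t$ consists exactly of the terms of $Q(u)$ of order at least $k-1$ in $t$, which gives the last bound.
\end{proof}

\subsection{From the gradient bound to the error bounds}

\paragraph*{Change of variables.} Let $B=B_{2s\sqrt d/3}$. For $x\in B$ we apply Proposition~\ref{prop:map} with $r=r(x)=\max(|x|,r_0)$. By~\ref{A3} we have $r^2\le145s^2d$, so $120\lambda r\le0.15$ and
\[
|T(x)-x|\le10\lambda r^2\le s\sqrt d/6,\qquad\|\nabla T(x)-I\|\le1/4 .
\]
Thus $T$ is a diffeomorphism from $B$ onto a set $D\subset U$. Also $D\supset B_{s\sqrt d/2}$, because for $y$ in that ball the map $x\mapsto y+x-T(x)$ is a contraction of $B$. Define
\begin{equation}\label{eq:psi}
\psi=W\circ T-\log\det\nabla T-\tfrac12|x|^2=\Psi_1+(W-\widetilde W_1)\circ T,
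\end{equation}
and let $\mu_a\propto e^{-a\psi}\gamma_B$. Then $T_\#\mu_1=\rho_D$.

By~\eqref{eq:W}, $|\nabla(W-\widetilde W_1)(y)|\le\lambda^{k-1}|y|^k$ on $U$. Hence, on $B$,
\begin{equation}\label{eq:psibd}
|\nabla\psi|\le\frac7{96}r(120\lambda r)^{k-1}+\frac54\lambda^{k-1}\Big(\frac{13r}{12}\Big)^k\le\frac r{10}(120\lambda r)^{k-1}.
\end{equation}

\paragraph*{Moments.} Fix $a\in\{1,2\}$, and let $\Phi=|x|^2/2+a\psi$ and $m_p=\int|x|^{2p}d\mu_a$. Since $|\nabla\psi|\le r/10$, we have $x\cdot\nabla\Phi\ge\frac45|x|^2-\frac15r_0^2$. The vector field $|x|^{2p-2}e^{-\Phi}x$ has nonnegative flux through $\partial B$. The divergence theorem gives
\[
\tfrac45m_p\le\big(d+2p-2+\tfrac15r_0^2\big)m_{p-1}.
\]
So $m_p\le r_0^2m_{p-1}$ for $1\le p\le k$, and $\int r^{2k}d\mu_a\le2r_0^{2k}$. With~\eqref{eq:psibd}, this yields
\begin{equation}\label{eq:fisher}
\int|\nabla\psi|^2d\mu_a\le4\eta_k^2,\qquad a=1,2.
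\end{equation}

\paragraph*{Proof of~\eqref{eq:main1}.} By~\eqref{eq:FI} and~\eqref{eq:fisher}, $\TV(\mu_1,\gamma_B)\le\eta_k$ and $\Was_1(\mu_1,\gamma_B)\le2\eta_k$. Since $T$ is $\frac54$-Lipschitz on $B$,
\[
\TV(\rho_D,T_\#\gamma_B)\le\eta_k,\qquad\Was_1(\rho_D,T_\#\gamma_B)\le3\eta_k .
\]
It remains to remove the conditioning. By Lemma~\ref{lem:tail}, $\TV(\rho,\rho_D)\les\tau$ and
\[
\Was_1(\rho,\rho_D)\le\int_{D^c}(|x|+s\sqrt d)\,d\rho\le3\int_G|x|\,d\rho\les\tau .
\]
On the Gaussian side, $\E|Z|^{2p}\le r_0^{2p}$ for $p\le k$. The first bound in Proposition~\ref{prop:map} therefore gives $\|u_j\|_{L^2(\gamma)}\le r_0(120\lambda r_0)^j$, and so $\|T\|_{L^2(\gamma)}\les s\sqrt d$. By Cauchy--Schwarz, both distances between $T_\#\gamma$ and $T_\#\gamma_B$ are $\les s\sqrt d\,\gamma(B^c)^{1/2}\le s\sqrt d\,e^{-s^2d/16}\les\tau$.

\paragraph*{Proof of~\eqref{eq:main2}.} Let $h=d\mu_1/d\gamma_B$. The Poincar\'e inequality and~\eqref{eq:fisher} with $a=2$ give
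\[
\Var_{\gamma_B}(h)\le\int h^2|\nabla\psi|^2d\gamma_B\le4\eta_k^2\big(1+\Var_{\gamma_B}(h)\big).
\]
Hence $\Var_{\gamma_B}(h)\le9\eta_k^2$. Write $g$ in standardized coordinates, and subtract a constant so that $\int g\circ T\,d\gamma_B=0$. Then
\[
\int g\,d\rho=\rho(D)\int(g\circ T)(h-1)\,d\gamma_B+\int_{D^c}g\,d\rho .
\]
Apply Cauchy--Schwarz to the first term and Lemma~\ref{lem:tail} to the second. \qed

\appendix

\section{Proofs from Section~\ref{sec:main}}

We keep the notation of Section~\ref{sec:proof}. We use two facts about a nonzero polynomial $f$ of degree at most $m$. By hypercontractivity, $\|f\|_{L^q(\gamma)}\le(q-1)^{m/2}\|f\|_{L^2(\gamma)}$ for $q\ge2$, also when $f$ takes values in a Euclidean space. For real-valued $f$, the Carbery--Wright inequality~\cite{CW} states that
\begin{equation}\label{eq:CW}
\gamma\big(|f|\le a\|f\|_{L^2(\gamma)}\big)\le Cm\,a^{1/m}\qquad(a>0).
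\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
Apply Theorem~\ref{thm:main}, letting $M$ decrease to the infimum allowed by~\ref{A1}. For the mean, note that $\E u_1(Z)=-\frac12\la\nabla^3W(0),I\ra$ by~\eqref{eq:T3}, and that $u_2$ is odd. So $\lap_4$ has mean $\hat x_S$, and the distance between two means is at most $\Was_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prop}]
Put $N=n/M^2$. For small $c$ we have $s\ge13$, Assumption~\ref{A3} holds, and $\eta_k\le\sqrt{d+k}\,e^{1-k}$. By convexity we may take $c_0=s/8$, so $\tau=\exp(-10^{-8}N/64)$. Finally, $\eta_k\ge(k/N)^{k/2}\ge\exp(-\frac N2c\log\frac1c)\ge\tau$ for small $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
In this proof $\psi=W-|x|^2/2=p_3+r_4$, $\mu_a\propto e^{-a\psi}\gamma_U$, $h=d\mu_1/d\gamma_U$, and $\|\cdot\|_q$ is the norm of $L^q(\gamma_U)$. We have $\int|\nabla p_3|^2d\gamma\le3\be^2$, and $|\nabla r_4|\le c_4(s)|x|^3/n$ on $U$. So for $q\le16$,
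\[
\|p_3\|_q+\|\nabla p_3\|_q\les\be,\qquad\|\nabla r_4\|_q\les\delta_4 .
\]

Let $I_a=\|\nabla\psi\|_{L^2(\mu_a)}$. By~\eqref{eq:hess}, $\nabla\psi$ is $10^{-3}$-Lipschitz. With~\eqref{eq:FI}, this gives
\[
I_a\le I_0+10^{-3}\Was_2(\mu_a,\gamma_U)\le I_0+10^{-3}aI_a .
\]
Thus $I_a\les\be+\delta_4$ for $0\le a\le16$. The Poincar\'e inequality for $h^m$ reads $\|h\|_{2m}^{2m}\le\|h\|_m^{2m}+m^2I_{2m}^2\|h\|_{2m}^{2m}$. Using it for $m=1,2,4,8$, with $\be+\delta_4$ small, we get $\|h\|_{16}\les1$.

If $\int f\,d\gamma_U=0$, then $\|f\|_q\les\|\nabla f\|_q$ for $q=2,4,8$. This follows from H\"older's inequality and the Poincar\'e inequality for $f$, $f^2$ and $f^4$. The functions
\[
f_0=h-1,\qquad f_1=f_0+p_3,\qquad f_2=f_1-\tfrac12\big(p_3^2-\|p_3\|_2^2\big)
\]
have mean zero. They satisfy $\nabla f_0=-h\nabla\psi$ and $\nabla f_i=-h\nabla r_4-f_{i-1}\nabla p_3$ for $i=1,2$. Therefore, in turn,
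\begin{equation}\label{eq:fi}
\|f_0\|_8\les\be+\delta_4,\qquad\|f_1\|_4\les\be^2+\delta_4,\qquad\|f_2\|_2\les\be^3+\delta_4 .
\end{equation}

In standardized coordinates $\lap_S$ is $(1-p_3)\gamma$. Lemma~\ref{lem:tail}, H\"older's inequality and the bound $\gamma(U^c)^{1/4}\le\tau$ give
\[
\int g\,d\pi-\int g\,d\lap_S=\int gf_1\,d\gamma_U+O\big((a_g\vee1)\tau\big),\qquad2\,\TV(\pi,\lap_S)=\|f_1\|_1+O(\tau).
\]
This proves~\eqref{eq:S1} and the upper bound in~\eqref{eq:S2}. By~\eqref{eq:CW}, the two polynomials $p_3\pm\|p_3\|_2$ are both at least $c\be$ in absolute value on a subset of $U$ of Gaussian measure at least $1/2$. Hence $\|f_1-f_2\|_1\gtrsim\be^2$. With~\eqref{eq:fi}, this gives the lower bound in~\eqref{eq:S2}.

For odd $g$, only the odd part of $f_1$ matters. Denote even and odd parts by subscripts $e$ and $o$. Since $h_o=-h_e\tanh\psi_o$,
\[
(f_1)_o=-h_e(\tanh\psi_o-\tanh p_3)-(h_e-1)\tanh p_3+(p_3-\tanh p_3).
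\]
The function $\psi_o-p_3$ is odd, and its gradient is at most $c_5(s)|x|^4/n^{3/2}$ on $U$. So $\|\psi_o-p_3\|_4\les\delta_5$. Also $h_e-1=(f_1)_e$. By~\eqref{eq:fi}, $\|(f_1)_o\|_2\les\delta_5+\be(\be^2+\delta_4)+\be^3$.
\end{proof}

In both lower bounds we take $W=|x|^2/2+P$ on the open ball $\Omega$ of radius $2s\sqrt d$, and $v(y)=W(\sqrt n\,y)/n$. Call $P$ \emph{admissible} if its derivatives at $0$ vanish through order $k$ and $\|\nabla^{k+1}P\|\le k!\,\lambda^{k-1}$ everywhere. In that case $\|\nabla^2P\|\le k(2\lambda s\sqrt d)^{k-1}\le10^{-3}$ on $\Omega$. So $v$ is convex and satisfies~\ref{A1} and~\ref{A2}, with $c_0=s/8$.

\begin{proof}[Proof of Theorem~\ref{thm:jet}]
Let $m=d+k$, let $l$ be the even number in $\{k,k+1\}$, and put
\[
P(x)=m^{(k+2-l)/2}\,\frac{x_1|x|^l}{m+|x|^2}.
\]
This function is smooth and odd, and its derivatives at $0$ vanish through order $k$. Fix $x\in\R^d$ and a real unit vector $\xi$, and put $\sigma^2=m+|x|^2$. For $z=x+\zeta\xi$ with complex $|\zeta|\le\sigma/4$, we have $|z|\le5\sigma/4$ and $|m+z^\top z|\ge7\sigma^2/16$. So the holomorphic extension of $P$ satisfies $|P(z)|\le C^k\sigma^{k+1}$. Cauchy's estimate gives $\|\nabla^{k+1}P(x)\|\le k!\,C_*^{k-1}$ for an absolute constant $C_*$. Hence $\pm aP$ are admissible for $a=(\lambda/C_*)^{k-1}$.

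Let $\rho_\pm$ be the corresponding standardized posteriors, and let $\E_0$ denote expectation under $\gamma_\Omega$. Since $P$ is odd and $\cosh y\le1+\sinh|y|$,
\[
\TV(\rho_+,\rho_-)=\frac{\E_0\sinh(a|P|)}{\E_0\cosh(aP)}\ge\frac12\min\{1,a\,\E_0|P|\}.
\]
The event $m/2\le|Z|^2\le2m$ implies $Z\in\Omega$. It has probability at least $c^k$, since it holds whenever $k\le Z_1^2\le2k$ and $(d-1)/2\le\sum_{i\ge2}Z_i^2\le2(d-1)$. The variable $|Z_1|/|Z|$ is independent of $|Z|$ and has mean at least $c/\sqrt d$. Therefore $\E_0|P|\ge c^km^{(k+1)/2}/\sqrt d\ge c^km^{k/2}$. This proves the TV bound.

The first coordinates of the two means differ by $2\,\E_0[|x_1|\sinh(a|P|)]/\E_0\cosh(aP)$. Both $|x_1|$ and $|P|$ are increasing functions of the independent variables $|x|$ and $|x_1|/|x|$. By Chebyshev's association inequality, applied in each variable, the difference is at least $2\,\E_0|x_1|\cdot\TV(\rho_+,\rho_-)$. Finally, $\E_0|x_1|\ge1/2$.
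\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
We construct more well-separated posteriors than the maps of degree $k-1$ can approximate. Let $N=\binom d{k+1}\ge c_kd^{k+1}$. For $\sigma\in\{\pm1\}^N$, put
\[
P_\sigma(x)=N^{-1/2}\sum_{A\subset\{1,\dots,d\},\ |A|=k+1}\sigma_A\prod_{i\in A}x_i .
\]
Evaluated on $k+1$ unit vectors, $\nabla^{k+1}P_\sigma$ is a linear form in $\sigma$ whose squared coefficients sum to at most $(k+1)!/N$. Apply Hoeffding's inequality and a union bound over a $\frac1{2(k+1)}$-net in each argument. This shows that $\|\nabla^{k+1}P_\sigma\|\le C_k\sqrt{d/N}\le C_kd^{-k/2}$ for at least half of all $\sigma$. A Hamming ball of radius $N/4$ contains at most a fraction $e^{-N/8}$ of the cube. So we can greedily select from that half a set $\mathcal S$ with $|\mathcal S|\ge\frac12e^{N/8}$, such that $\|P_\sigma-P_{\sigma'}\|_{L^2(\gamma)}\ge1$ for distinct $\sigma,\sigma'\in\mathcal S$.

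Let $\varepsilon=c_k\min\{1,d^{k/2}n^{-(k-1)/2}\}$ with $c_k$ small. Then $\varepsilon P_\sigma$ is admissible for $\sigma\in\mathcal S$. Let $\rho_\sigma$ be its standardized posterior. For this potential $T_k$ is the identity, and the least $M$ allowed by~\ref{A1} gives $\eta_k\le C_k\varepsilon$. Theorem~\ref{thm:main} therefore yields $\TV(\rho_\sigma,\gamma)\le1/4$.

For $\sigma\ne\sigma'$ we have $d\rho_\sigma/d\rho_{\sigma'}=e^{\varepsilon f}$, where $f$ is $P_{\sigma'}-P_\sigma$ plus a constant. Since $\|f\|_{L^2(\gamma)}\ge1$, the inequality~\eqref{eq:CW} gives $\gamma(|f|\ge c_k)\ge3/4$, and hence $\rho_{\sigma'}(|f|\ge c_k)\ge1/2$. Let $g(x)=\max(-1,\min(1,f(\Pi x)))$, where $\Pi$ is the nearest-point projection onto $\bar\Omega$. Then $g$ is $C_kn^{k/2}$-Lipschitz, and
\[
\int g\,d(\rho_\sigma-\rho_{\sigma'})=\int g\,(e^{\varepsilon f}-1)\,d\rho_{\sigma'}\ge\kappa\varepsilon
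\]
for some $\kappa=\kappa(k)\in(0,1)$, because the last integrand is nonnegative.

Suppose that every $\sigma\in\mathcal S$ has a map $F_\sigma$ of degree at most $k-1$ with $\TV(\rho_\sigma,(F_\sigma)_\#\gamma)\le\kappa\varepsilon/8$. Then $\E[g(F_\sigma(Z))-g(F_{\sigma'}(Z))]\ge\kappa\varepsilon/2$, so $\|F_\sigma-F_{\sigma'}\|_{L^2(\gamma)}\ge c_kn^{-k}$. Since $\Omega\subset B_{\sqrt n}$, we also have $\gamma(|F_\sigma|^2\le n)\ge1/2$, and~\eqref{eq:CW} gives $\|F_\sigma\|_{L^2(\gamma)}\le C_k\sqrt n$. These maps lie in a space of dimension at most $C_kd^k$. Comparing volumes gives $\log|\mathcal S|\le C_kd^k\log n$. This contradicts $|\mathcal S|\ge\frac12e^{N/8}$ once $d/\log n$ is large enough in terms of $k$.
\end{proof}

\section{Proofs from Section~\ref{sec:log}}

In this appendix, constants may depend on $k,K,\delta$ and on the order of the moment being bounded. We may assume that $n$ is large, since otherwise we can take $\cE=\emptyset$. The construction of $T_k$ commutes with rotations, so $\lap_k$ is equivariant under linear changes of variable. We may therefore assume $\Sigma=I$.

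Put $\alpha=\sqrt{d/n}\le n^{-\delta/2}$. Let $\tX$ be the matrix with rows $\tX_i^\top=X_i^\top/\sqrt n$. For a given index $i$, a prime on a data-dependent quantity means that the $i$th summand has been deleted from $v$.

\subsection{The good event}

We use the Vapnik--Chervonenkis (VC) inequality~\cite[Section 8.3]{V}, combined with the bounded differences inequality. For a class of sets of VC dimension at most $Cd$, all empirical frequencies are within $C\alpha+a$ of the probabilities, except on an event of probability $e^{-2na^2}$.

For every unit vector $u$, the event $(1-2Y_1)X_1^\top u\ge1/10$ has probability at least $0.9\,\varphi'(-3K)$. Also $\varphi(z)-Yz\ge\max\{0,(1-2Y)z\}$. So, with probability at least $1-e^{-cn}$, the function $v$ and all $n$ functions $v'$ are bounded below by $c|b|$. They are at most $\log2$ at $0$, so their minimizers $\hat b,\hat b'$ exist and lie in a ball $B_R$ with $R\le C$.

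For $|b|\le R+1$ and $|u|=1$, the event $\{|X_1^\top u|\ge1/10,\ |X_1^\top b|\le3(R+1)\}$ has probability at least $0.9$. So, with probability at least $1-e^{-cn}$, the likelihood parts of $v$ and of all $v'$ have Hessian $\succeq cI$ on $B_{R+1}$. Finally, $\|\tX\|\le3$ with probability at least $1-e^{-n/2}$. Let $\cE$ be the intersection of these three events. We work on $\cE$ from now on.

The likelihood Hessians are $\preceq CI$ everywhere. Hence $cI\preceq\nabla^2W\preceq CI$ on a ball $U=B_{R_n}$ with $R_n=c\sqrt n$, whatever $\Lambda$ is. By convexity, $W(x)\ge c\sqrt n\,|x|$ outside $U$. Since $\int e^{-W}\ge c^d$ and $d=o(n)$, it follows that
\begin{equation}\label{eq:logtail}
\TV(\rho,\rho_U)+\Was_1(\rho,\rho_U)\le e^{-cn}.
\end{equation}

For $m\ge2$, let $w_m\in\R^n$ have entries $\varphi^{(m)}(X_l^\top\hat b)$. Define $w_m'$ in the same way from $\hat b'$, but with $i$th entry $0$. Since $|\nabla v'(\hat b)|\le|X_i|/n$, strong convexity gives $|\hat b-\hat b'|\le C/\sqrt n$. All derivatives of $\varphi$ of positive order are bounded, so
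\begin{equation}\label{eq:w}
\|w_m\|_\infty+\|w_m'\|_\infty+|w_m-w_m'|\le C\qquad(2\le m\le k).
\end{equation}
Write $H=H_v=\tX^\top\mathrm{diag}(w_2)\tX+\Lambda$ and $A=\tX H^{-1/2}$, with rows $a_l^\top$. Then $\|A\|\le C$, and $\nabla^mW(0)=\sum_l(w_m)_l\,a_l^{\otimes m}$ for $m\ge3$.

\subsection{Bounds on tree vectors}

Let $Z=g_1,g_2,\dots$ be independent standard Gaussian vectors in $\R^d$, independent of the data. Each $g_j$ is a \emph{tree vector} with one leaf. If $\xi_1,\dots,\xi_m$ are tree vectors with $q_1,\dots,q_m$ leaves and $2\le m\le k-1$, then
\begin{equation}\label{eq:tree}
\xi=\nabla^{m+1}W(0)[\xi_1,\dots,\xi_m,\cdot\,]=A^\top f,\qquad f=w_{m+1}\odot A\xi_1\odot\dots\odot A\xi_m,
\end{equation}
is a tree vector with $q=q_1+\dots+q_m$ leaves. Here $\odot$ is the entrywise product. The same $g_j$ may appear at several leaves.

For a random variable $\Xi$, write $\Xi=O_*(y)$ if $\|\Xi\mathbf 1_\cE\|_{L^p}\le C_py$ for every $p$. Write $\Xi\prec y$ if $\Xi=O_*(n^\varepsilon y)$ for every $\varepsilon>0$. Both relations respect products, and both are preserved by conditional expectation given the data, with or without $Z$. The maximum of $n$ variables that are uniformly $\prec y$ is $\prec y$. Note that $|\tX_i|=O_*(\alpha)$.

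\begin{lemma}\label{lem:tree}
Let $\xi$ be a tree vector with $q$ leaves, and put $\zeta=H^{-1/2}\xi$. Uniformly in $i$, with constants depending on $q$,
\[
|\xi|=O_*(\sqrt n\,\alpha^q),\qquad(A\xi)_i=O_*(\alpha^q),\qquad|\zeta-\zeta'|\prec\alpha^q .
\]
\end{lemma}

\begin{proof}
We use induction on $q$. For $q=1$, the first two bounds are Gaussian moment bounds. For the third, recall that a Lipschitz function of a symmetric matrix is Lipschitz in the Frobenius norm. Since $H,H'\succeq cI$,
\[
\|H^{-1/2}-H'^{-1/2}\|_F\le C\|\tX^\top\mathrm{diag}(w_2-w_2')\tX\|_F\le C\max_l|\tX_l|\prec\alpha .
\]
The leaf is independent of this matrix, so $|\zeta-\zeta'|\prec\alpha$.

Now let $\xi$ be as in~\eqref{eq:tree}. By induction each entry of $f$ is $O_*(\alpha^q)$, which gives the first bound. Also $A\xi_l=\tX\zeta_l$, and both $\|\tX\zeta_l\|_\infty$ and $|\tX(\zeta_l-\zeta_l')|$ are $\prec\alpha^{q_l}$. Replacing one factor of $f$ at a time and using~\eqref{eq:w}, we get $|f-f'|\prec\alpha^q$. From $H\zeta=\tX^\top f$ and $H'\zeta'=\tX^\top f'$ we obtain
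\[
H'(\zeta-\zeta')=\tX^\top\big(f-f'-(w_2-w_2')\odot\tX\zeta\big).
\]
Therefore
\begin{equation}\label{eq:loo1}
|\zeta-\zeta'|\le C|f-f'|+C\|\tX\zeta\|_\infty .
\end{equation}

Set $\zeta'=0$ when $v'$ has no unique nondegenerate minimizer. Then $\zeta'$ is independent of $X_i$. So $X_i^\top\zeta'=G_i|\zeta'|$, where $G_i$ is standard normal and $|G_i|\le|X_i|$. It follows that
\begin{equation}\label{eq:loo2}
|\tX_i^\top\zeta|\le n^{-1/2}|G_i|\,|\zeta|+2|\tX_i|\,|\zeta-\zeta'|=O_*(\alpha^q)+O_*(\alpha)\,|\zeta-\zeta'| .
\end{equation}
By~\eqref{eq:loo1} and~\eqref{eq:loo2}, any bound $\|\tX\zeta\|_\infty\prec y$ improves to $\|\tX\zeta\|_\infty\prec\alpha^q+\alpha y$. Start from $y=\sqrt n\,\alpha^q$ and repeat $\lceil1/\delta\rceil$ times. This gives $\|\tX\zeta\|_\infty\prec\alpha^q$. Now~\eqref{eq:loo1} gives the third bound. Since $\alpha\le n^{-\delta/2}$, the inequality~\eqref{eq:loo2} then gives the second.
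\end{proof}

Let $\cD_j$ be the linear span of the polynomial vector fields $F(x)=\E[\xi\mid\text{data},\,Z=x]$, where $\xi$ is a tree vector with $j+1$ leaves. In every linear combination below, the trees and the coefficients depend only on $k$ and $\delta$. For such $F\in\cD_j$,
\begin{equation}\label{eq:D}
|F(Z)|=O_*(\sqrt d\,\alpha^j),\qquad(AF(Z))_i=O_*(\alpha^{j+1}),\qquad\|\nabla F(Z)\|\prec\alpha^j .
\end{equation}
The first two bounds are Lemma~\ref{lem:tree}. For the third, the derivative of a tree vector with respect to one leaf is a product of matrices $A^\top\mathrm{diag}(\cdot)A$ along the path from the root to that leaf. Each diagonal is the entrywise product of some $w_m$ and the vectors $A\xi_l$ of the subtrees branching off the path there. These subtrees have $j$ leaves in total, and $\|A\xi_l\|_\infty\prec\alpha^{q_l}$.

\begin{lemma}\label{lem:closure}
Let $F\in\cD_j$ and $F_l\in\cD_{j_l}$. Then
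\begin{enumerate}
\item $\nabla^{m+1}W(0)[F_1,\dots,F_m,\cdot\,]\in\cD_{j_1+\dots+j_m+m-1}$ for $2\le m\le k-1$;
\item $(\nabla F)F_1\in\cD_{j+j_1}$;
\item $\la\nabla^2F,\nabla F_1\cdots\nabla F_m\ra\in\cD_{j+j_1+\dots+j_m}$ for $m\ge0$;
\item $\cL F$ and $\cL^{-1}F$ belong to $\cD_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Relabel the Gaussian vectors other than $Z$ so that different trees use different ones. Then part 1 is~\eqref{eq:tree}. By the product rule, the derivative of a tree vector in the direction of another tree vector is a sum of trees, in each of which one leaf $Z$ is replaced by the second tree. This gives part 2. It also gives part 3, because $\la\nabla^2F,B\ra=\E_g\nabla^2F[g,Bg]$ for any matrix $B$ and a new standard Gaussian vector $g$.

For part 4, note that $\cL=1+x\cdot\nabla-\Delta$ is invertible on polynomials. A single tree gives a field $F$ that is homogeneous in $x$, of some degree $m$. By part 3, $\Delta F\in\cD_j$, and it has lower degree. So $\cL F=(m+1)F-\Delta F\in\cD_j$. Also $\cL^{-1}F=(F+\cL^{-1}\Delta F)/(m+1)$, which lies in $\cD_j$ by induction on $m$.
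\end{proof}

\subsection{Proof of Theorem~\ref{thm:log}}

\paragraph*{The gradient of $\psi$.} The identity field lies in $\cD_0$. By~\eqref{eq:grad}, Lemma~\ref{lem:closure} and induction, $u_j\in\cD_j$ for all $j\le k-2$. Set $t=1$ and evaluate all fields at $Z$. Then~\eqref{eq:D} gives
\[
\|J\|\prec\alpha,\qquad|T|=O_*(\sqrt d),\qquad(AT)_i=O_*(\alpha).
\]
Since $u$ has bounded degree, its Hermite expansion and hypercontractivity also give $\|\nabla^2u\|_F=O_*(\sqrt d)$.

Define $\psi$ by~\eqref{eq:psi} wherever $\|J\|<1$. On the set $\{\|J\|\le1/2\}$, substitute
\[
(I+J)^{-1}=\sum_{l<L}(-J)^l+(-J)^L(I+J)^{-1},\qquad L\ge k,
\]
into~\eqref{eq:grad}. The terms of order at most $k-2$ cancel by construction. By Lemma~\ref{lem:closure}, what remains of $\nabla\Psi_1$ is a finite sum of fields in the spaces $\cD_j$ with $j\ge k-1$, plus a term of norm at most $2\sqrt d\,\|J\|^L\|\nabla^2u\|_F\prec d\alpha^L$. For $L$ large in terms of $k$ and $\delta$, all of these are $O_*(\sqrt d\,\alpha^{k-1})$.

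Next, Taylor's theorem for $\varphi'$ gives $|\nabla(W-\widetilde W_1)(y)|^2\le C\sum_i(Ay)_i^{2k}$. At $y=T(Z)$ the right side is $O_*(n\alpha^{2k})$. Since $\sqrt n\,\alpha=\sqrt d$, we conclude that
\begin{equation}\label{eq:logpsi}
|\nabla\psi|\,\mathbf 1\{\|J\|\le1/2\}=O_*(\sqrt d\,\alpha^{k-1}).
\end{equation}

\paragraph*{Localization.} Let $\vartheta$ equal $1$ on $[0,1/4]$, equal $0$ on $[1/2,\infty)$, and be linear in between. Put
\[
\chi(x)=\vartheta\big(\max\{\|J(x)\|,\ |T(x)|/R_n,\ |x|/R_n\}\big).
\]
The function $\chi$ is Lipschitz and compactly supported, and $|\nabla\chi|\le C(1+\|\nabla^2u\|_F)\mathbf 1\{\chi\ne1\}$ almost everywhere. At $x=Z$ the maximum is $\prec\alpha$. By Markov's inequality, $1-\chi(Z)$ and $|\nabla\chi(Z)|$ are therefore $O_*(n^{-a})$ for every $a$.

The measure $\nu=T_\#(\chi^2\gamma)$ is supported in $U$, and has mass $m=\int\chi^2d\gamma$. Its density with respect to $\rho_U$ is
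\[
h(y)=\kappa\sum_{x\in\mathrm{supp}\,\chi,\ T(x)=y}\chi(x)^2e^{\psi(x)},\qquad\kappa=(2\pi)^{-d/2}\int_Ue^{-W}.
\]
We do not need $T$ to be injective. It is a local diffeomorphism near the compact support of $\chi$, so locally the sum runs over finitely many smooth inverse branches. Thus $\sqrt h$ is the Euclidean norm of the vector whose entries are $\sqrt\kappa\,\chi e^{\psi/2}$ evaluated on these branches. On the support of $\chi$ we have $\|(\nabla T)^{-1}\|\le2$. Cauchy--Schwarz and the change of variables formula give
\[
\int|\nabla\sqrt h|^2d\rho_U\le4\int\big|\nabla\chi+\tfrac12\chi\nabla\psi\big|^2d\gamma=:\Gamma^2 .
\]
By~\eqref{eq:logpsi} and Jensen's inequality, $\Gamma=O_*(\sqrt d\,\alpha^{k-1})$.

\paragraph*{Conclusion.} Suppose $m\ge1/2$. Then~\eqref{eq:FI} for $\rho_U$ bounds both distances between $\nu/m$ and $\rho_U$ by $C\Gamma$. Also $\|\chi^2/m-1\|_{L^2(\gamma)}\le C\sqrt{1-m}$, so Cauchy--Schwarz controls both distances between $\nu/m$ and $T_\#\gamma$. Hence
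\[
\TV(\rho_U,T_\#\gamma)+\Was_1(\rho_U,T_\#\gamma)\le C\Gamma+C\sqrt{1-m}\,\big(\sqrt n+\|T\|_{L^2(\gamma)}\big).
\]
If $m<1/2$, this inequality holds because $U\subset B_{C\sqrt n}$. The last term is $O_*(n^{-a})$ for every $a$. Together with~\eqref{eq:logtail}, this proves the theorem. \qed

\end{document}
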